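\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\YES}{\mathsf{YES}}
\newcommand{\NO}{\mathsf{NO}}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\err}{err}

\title{\bf Optimal Hardness for Approximate Positive Semi-Definite Matrix Completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that an $n\times n$ partial matrix has a positive semi-definite completion of low rank, and that we may change each revealed entry by $\eps$. How small a rank can be reached efficiently? When the diagonal is revealed, semi-definite programming followed by a random projection reaches rank $O(\log n/\eps^2)$.

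We prove that this is optimal. There are absolute constants $c,\eps_0>0$ such that, for every fixed $\eps\in(0,\eps_0]$, reaching rank $c\log n/\eps^2$ is $\NP$-hard, even if an exact completion of rank $2$ exists. Chawin and Haviv (2025) proved hardness for a gap of $d$ versus $\Omega(d/(\eps^2\log(1/\eps)))$, for large constants $d$. Recent results on graph coloring extend this to every constant gap starting from rank $3$. Our reduction does not go through coloring. It combines low-error probabilistically checkable proofs with a measure of correlation that is stable under perturbation and cannot be small in low dimension.
\end{abstract}

\section{Introduction}

A partial matrix is a real matrix in which some entries are replaced by the symbol $\perp$. In positive semi-definite completion, the revealed entries are inner products of unknown vectors, and one looks for such vectors in as few dimensions as possible. Convex programs recover a low-rank incoherent matrix from enough randomly located entries~\cite{CR09}. We study the worst case, where the locations are arbitrary and the output may deviate slightly from the data.

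Exact completion to a prescribed constant rank is $\NP$-hard, by results of Peeters~\cite{Peeters96} and of E.-Nagy, Laurent, and Varvitsiotis~\cite{ELV13}. Hardt, Meka, Raghavendra, and Weitz~\cite{HMRW14} proved hardness of distinguishing rank $d$ from rank $2d$, with an error polynomially small in $d$. Chawin and Haviv obtained an exponential gap in the absence of error~\cite{CH23}. In~\cite{CH25}, the work closest to ours, they showed that for large $d$ and $\eps\in[2^{-O(d)},\frac17]$, it is $\NP$-hard to distinguish exact rank $d$ from $\eps$-approximate rank $\Omega(d/(\eps^2\log(1/\eps)))$.

They also observed that if coloring $3$-colorable graphs with any constant number of colors is hard, then so is every constant gap $d_2>d_1\geq3$, for every $\eps<\frac12$. Fei, Minzer, and Wang~\cite{FMW26} recently proved that this coloring problem is $\NP$-hard, and a different proof appears in~\cite{OpenAI26}. Thus all these constant gaps are now $\NP$-hard.

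The best known algorithm needs a rank that grows with the order $n$ of the matrix. It solves a semi-definite program and applies the Johnson--Lindenstrauss lemma~\cite{JL84} (see also~\cite{SYZ08}), which gives rank $O(\log n/\eps^2)$. That lemma is optimal as a geometric statement~\cite{Alon03,LN17,AK17}, but this says nothing about inputs that are promised to have a completion of constant rank. The coloring reductions are far from closing the gap. A graph of chromatic number $\chi$ yields a partial matrix with an $\eps$-approximate completion of rank $O(\log\chi/\eps^2)$, so a bound of $\Omega(\log n)$ along that route would require hardness of coloring with $n^{\Omega(1)}$ colors.

\subsection{Our Contribution}

We use the gap problem of~\cite{CH25}, and allow its parameters to depend on $n$. Coherence is recalled in Section~\ref{sec:linalg}.

\begin{definition}
An {\em $\eps$-completion} of $A\in([-1,1]\cup\{\perp\})^{n\times n}$ is a positive semi-definite matrix $B$ with $|B_{i,j}-A_{i,j}|\leq\eps$ at all revealed positions. In the {\em $(d_1,d_2,\eps)$-PSD-Completion} problem, $A$ is a $\YES$ instance if it has a $0$-completion of coherence $1$ and rank at most $d_1$. It is a $\NO$ instance if all its $\eps$-completions have rank at least $d_2$.
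\end{definition}

\begin{theorem}\label{thm:main}
There are absolute constants $c,\eps_0>0$ such that for every fixed $\eps\in(0,\eps_0]$, the
\[\Big(2,\ \frac{c\log n}{\eps^2},\ \eps\Big)\text{-PSD-Completion}\]
problem is $\NP$-hard under deterministic reductions. This holds even when all diagonal entries are revealed and equal $1$.
\end{theorem}

The theorem applies a fortiori with any constant $d_1\geq2$. On inputs with a revealed diagonal, both ends of the gap are best possible. Rank $1$ is easy, since only signs remain to be chosen. At the other end, the following standard fact shows that the dependence on $n$ and on $\eps$ is tight up to an absolute constant.

\begin{proposition}\label{prop:upper}
There is an absolute constant $C$ such that the following holds for all $\eps\in(0,1)$ and all inputs with a revealed diagonal. If a $0$-completion exists, then an $\eps$-completion of rank at most $C\log n/\eps^2$ can be found in randomized polynomial time. Moreover, $(d_1,d_2,\eps)$-PSD-Completion is solvable in deterministic polynomial time on such inputs whenever $d_2>C\log n/\eps^2$.
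\end{proposition}

Under a stronger assumption, the same threshold holds for errors that tend to zero.

\begin{theorem}\label{thm:small}
There are absolute constants $c,\eps_0>0$ such that for every function $\eps=\eps(n)$ with $2^{-c\sqrt{\log n}}\leq\eps\leq\eps_0$, the $(2,c\log n/\eps^2,\eps)$-PSD-Completion problem has no polynomial-time algorithm, unless $\NP\subseteq\mathsf{DTIME}(N^{O(\log N)})$.
\end{theorem}

The constant $\eps_0$ is small, and we do not determine the threshold for errors between $\eps_0$ and $1$. Nor do we treat the variant in~\cite{HMRW14,CH25} that replaces positive semi-definiteness by a bound on the entries.

\subsection{Proof Technique}

The reduction is assembled from {\em windows}. A window is a set of labels, defined by quadratic equations over $\F_2$, which a linear map partitions into {\em buckets}. The matrix has a row for every function $f$ of the label that is a quadratic polynomial plus an arbitrary function of the bucket, along with some auxiliary rows. This extends the quadratic Hadamard encoding of~\cite{ALMSS98}. In any $\eps$-completion, the vector $x_f$ of $f$ is close on average to a linear expression $\sum_z(-1)^{f(z)}\hat x(z)$. The numbers $\|\hat x(z)\|^2$ form a measure on the labels, and the measures of related windows nearly agree on the functions they share.

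The factor $\log n$ comes from forcing one of these measures to spread over a constant fraction of $K=\Theta(\log n)$ buckets. We start from the equations of Dinur, Fischer, Kindler, Raz, and Safra~\cite{DFKRS11}, whose variables have $b=\Theta(\sqrt{\log n})$ bits. If every measure were concentrated on $K$ labels, then quadratic polynomials would confine each variable to a list of $2^{O(\sqrt K)}$ values, which is too short for an unsatisfiable instance. So, in some equation, the bucket does not determine the label, and a fresh random linear form is unpredictable from the bucket. Comparing a space of forms with its hyperplanes, as in the Grassmann test~\cite{KMS17}, we deduce that the measure on buckets overlaps its random translates. Hence it is spread.

The factor $1/\eps^2$ presents a different difficulty. An error of $\eps$ in the entries lets the vectors move by $\sqrt\eps$, and arguing directly with inner products would give at best $1/\eps$. We instead use a quantity $\Lambda$, the largest expected inner product of two random vectors $x_f,x_{f'}$ when the quadratic parts of $f,f'$ are independent and their bucket parts may be coupled. We show that $\sqrt\Lambda$ is Lipschitz in the vectors, so moving them by $\sqrt\eps$ is affordable. A Label Cover instance then forces $\Lambda=O(\eps)$. In contrast, a spread measure in dimension $k\geq K$ forces $\Lambda=\Omega(\sqrt{K/k})$. This last bound uses Krivine's rounding~\cite{Krivine77} and the truncation method from the theory of non-commutative Khintchine inequalities~\cite{LPP91,HP93,HM07}. We prove the forms that we need.

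\subsection{Outline}

Section~\ref{sec:prel} contains the background. Section~\ref{sec:windows} turns a system of windows into a partial matrix and analyzes its completions. Section~\ref{sec:coupled} studies $\Lambda$. Section~\ref{sec:hard} gives the reduction and proves the results stated above.

\section{Preliminaries}\label{sec:prel}

Logarithms are in base $2$. All constants implicit in $O(\cdot)$, $\Omega(\cdot)$, and $\Theta(\cdot)$ are absolute. For an $\F_2$-valued function $f$, write $\chi_f=(-1)^f$. For a Hilbert-valued function $F$ on a probability space, write $\|F\|_2=(\E\|F\|^2)^{1/2}$.

\subsection{Linear Algebra}\label{sec:linalg}

We denote the operator and Frobenius norms by $\|\cdot\|_\op$ and $\|\cdot\|_F$, and put $\ip{Q}{R}=\tr(Q^TR)$. If a symmetric $n\times n$ matrix has rank $d$ and $P$ is the orthogonal projection onto its column space, its {\em coherence} is $\frac nd\max_i\|Pe_i\|^2$.

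\begin{lemma}[after Krivine~\cite{Krivine77}]\label{lem:krivine}
For every $K\times K$ matrix $Q$ with $\|Q\|_\op\leq1$, there are jointly distributed $s,s'$, each uniform in $\{\pm1\}^K$, with $\E[s(s')^T]=Q/2$.
\end{lemma}

\begin{proof}
Let $S_{i,j}=\sin(\frac\pi4Q_{i,j})$. Entrywise powers of $Q$ are submatrices of its Kronecker powers, so the power series of the sine gives $\|S\|_\op\leq\sinh(\frac\pi4)<1$. Hence there are jointly Gaussian vectors $g,g'$, each standard, with $\E[g(g')^T]=S$. Their sign vectors satisfy $\E[s_is'_j]=\frac2\pi\arcsin S_{i,j}=Q_{i,j}/2$.
\end{proof}

\subsection{Quadratic Polynomials}

A {\em quadratic} is a polynomial of degree at most $2$ over $\F_2$. The values of a uniformly random quadratic at distinct points are uniform and $4$-wise independent. Indeed, four distinct points are either affinely independent or form a plane, and every function on a plane is quadratic. If $g_i$ are $4$-wise independent uniform signs and $Z=\sum_ig_iw_i$ for vectors $w_i$, then expanding the fourth power gives
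\begin{equation}\label{eq:fourth}
\E\|Z\|^4\leq3\,(\E\|Z\|^2)^2.
\end{equation}

For $J\subseteq\F_2^b$, let $\overline J$ be the common zero set of all quadratics that vanish on $J$. The next lemma is a weak form of known bounds~\cite{Wei91,KS05,NW15}.

\begin{lemma}\label{lem:closure}
If $1\leq|J|\leq K$, then $|\overline J|\leq K\cdot2^{\sqrt{2K}}$.
\end{lemma}

\begin{proof}
A quadratic is determined on $\overline J$ by its values on $J$, so the quadratics span a space of dimension at most $K$ on $\overline J$. Order the multilinear monomials by degree and then lexicographically. Call a monomial standard if, on $\overline J$, it is not a linear combination of smaller ones. The standard monomials form a basis for the functions on $\overline J$, so there are $|\overline J|$ of them, and at most $K$ have degree at most $2$.

Multiplying a non-standard monomial by a new variable gives a non-standard monomial. Thus each standard monomial is a clique in the graph whose vertices and edges are the standard monomials of degrees $1$ and $2$. This graph has at most $K-1$ vertices and at most $K$ edges, so each nonempty subgraph has a vertex of degree at most $\sqrt{2K}$. Deleting such vertices one at a time shows that there are at most $1+(K-1)2^{\sqrt{2K}}$ cliques.
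\end{proof}

\subsection{Probabilistically Checkable Proofs}

The main theorem of~\cite{DFKRS11} concerns quadratic equations over fields of size up to $2^{\log^\beta N}$, for any constant $\beta<1$. We need the following case.

\begin{theorem}[\cite{DFKRS11}]\label{thm:qs}
There are an absolute constant $D$ and a polynomial-time algorithm that maps a $3$-CNF formula of length $N$ to a system of quadratic equations over $\F_{2^b}$, where $b=\lceil\sqrt{\log N}\rceil$, with at most $D$ variables in each equation. If the formula is satisfiable, then the system has a solution. Otherwise, no assignment satisfies more than a $2\cdot2^{-b}$ fraction of the equations.
\end{theorem}

We may assume that each equation has a solution, since otherwise we can output the equations $x=\alpha$ for all $\alpha\in\F_{2^b}$. By adding dummy variables and deleting unused ones, we also assume that each equation has exactly $D$ variables and that each variable occurs.

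A {\em Label Cover} instance is a bipartite multigraph with an alphabet $\Sigma_w$ at each vertex $w$ and a map $\pi:\Sigma_u\to\Sigma_v$ on each edge from a left vertex $u$ to a right vertex $v$. Its value is the largest fraction of edges on which a labeling $(z_w)$ satisfies $\pi(z_u)=z_v$.

\begin{theorem}[\cite{AS98,ALMSS98,Raz98}]\label{thm:lc}
Given a $3$-CNF formula of length $N$ and an integer $t\geq1$, one can construct in time $N^{O(t)}$ a Label Cover instance of value $1$ if the formula is satisfiable, and of value at most $4^{-t}$ otherwise. Each alphabet is a nonempty common zero set of quadratics in $O(t)$ variables, and each map $\pi$ is linear.
\end{theorem}

This is the $O(t)$-fold parallel repetition of the clause-versus-variable game. For the last sentence, encode an assignment to a clause by its three bits together with the product of the first two. The clause and this encoding are then expressed by quadratic equations, and the maps are coordinate projections.

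\section{Window Systems}\label{sec:windows}

\begin{definition}
A {\em window} $w$ consists of a nonempty common zero set $\Omega_w\subseteq\F_2^r$ of quadratics, whose elements are called {\em labels}, and a space $H_w$ of linear forms on $\F_2^r$. The {\em bucket} of a label is the list of values that the forms in a basis of $H_w$ take on it. We let $\cF_w$ be the space of functions $q+\sigma:\Omega_w\to\F_2$, where $q$ is a quadratic and $\sigma$ is any function of the bucket.

A {\em link} from $w$ to another window $w'$ is a linear map $\pi$ with $\pi(\Omega_w)\subseteq\Omega_{w'}$ and $\lambda\circ\pi\in H_w$ for all $\lambda\in H_{w'}$. A {\em system} is a finite indexed family of windows and links. It is {\em satisfiable} if there are labels $z_w$ with $\pi(z_w)=z_{w'}$ for every link.
\end{definition}
\noindent
Note that along a link, $f\in\cF_{w'}$ implies $f\circ\pi\in\cF_w$.

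\subsection{The Partial Matrix}

Let $\cS$ be a system. For each window $w$, take one row for each distinct map from $\Omega_w$ to the unit circle that has one of the forms
\[
\theta_g^s=\big(g,\ s(1-|g|)\big)\quad\text{with } g=\chi_f\cdot\mathbf 1_{\{a=0\}},
\qquad\text{or}\qquad
\psi_f^s=\tfrac1{\sqrt2}(\chi_f,s),
\]
where $f,a\in\cF_w$ and $s\in\{\pm1\}$. These are at most $4|\cF_w|^2$ maps, and they include every $(\chi_f,0)$. Columns are indexed in the same way. We reveal the following entries symmetrically.
\begin{itemize}
\item If $\theta,\theta'$ belong to the same window and $\ip{\theta(z)}{\theta'(z)}$ does not depend on $z$, their entry is this value. In particular, the diagonal entries are $1$.
\item For a link $\pi$ from $w$ to $w'$ and $f\in\cF_{w'}$, the entry of the row $(\chi_{f\circ\pi},0)$ of $w$ and the column $(\chi_f,0)$ of $w'$ is $1$.
\end{itemize}
Let $A(\cS)$ consist of two copies of this partial matrix as diagonal blocks, with all entries between the copies missing. Its revealed entries lie in $\{0,\pm\frac1{\sqrt2},\pm1\}$.

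\begin{lemma}\label{lem:complete}
If $\cS$ is satisfiable, then $A(\cS)$ has a $0$-completion of rank $2$ and coherence $1$.
\end{lemma}

\begin{proof}
Assign the vector $\theta(z_w)$ to the row $\theta$ of $w$ in the first copy, and its rotation by a right angle in the second. The Gram matrix agrees with $A(\cS)$. The $n\times2$ matrix $Z$ of these unit vectors satisfies $Z^TZ=\frac n2\mathrm{Id}$. So the projection onto its column space is $\frac2nZZ^T$, whose diagonal entries all equal $\frac2n$.
\end{proof}

\subsection{From Completions to Measures}

Fix an $\eps$-completion of $A(\cS)$ of rank $k$, and write it as the Gram matrix of vectors in $\R^k$. Let $V(\theta)$ be the vector of the row $\theta$ in the first copy. For a window $w$ and $f,a\in\cF_w$, define
\[
p_{f,a}=\tfrac12\big(V(\theta_g^{+1})+V(\theta_g^{-1})\big)\quad\text{for } g=\chi_f\mathbf 1_{\{a=0\}},
\qquad x_f=p_{f,0}=V((\chi_f,0)).
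\]
For a given $a$, the vector $p_{f,a}$ depends only on the restriction of $f$ to $\{a=0\}$. We add a superscript $w$ when the window is not clear. In this subsection, $x\approx x'$ means $\|x-x'\|=O(\sqrt\eps)$.

\begin{lemma}\label{lem:vectors}
For all $f,f',a\in\cF_w$:
\begin{enumerate}
\item\label{v:norm} $|\|x_f\|^2-1|\leq\eps$ and $x_{f+1}\approx-x_f$;
\item\label{v:split} $x_f\approx p_{f,a}+p_{f,a+1}$ and $x_{f+a}\approx p_{f,a}-p_{f,a+1}$;
\item\label{v:orth} $|\ip{p_{f,a}}{p_{f',a+1}}|\leq\eps$.
\end{enumerate}
Moreover, $x^w_{f\circ\pi}\approx x^{w'}_f$ for every link $\pi$ from $w$ to $w'$ and every $f\in\cF_{w'}$.
\end{lemma}

\begin{proof}
Suppose that all entries among some rows $\theta_i$ of a window are revealed and that $\sum_ic_i\theta_i=0$. Expanding the square gives $\|\sum_ic_iV(\theta_i)\|^2\leq\eps(\sum_i|c_i|)^2$. This applies to each of the identities
\[
\theta_g^s+\theta_{-g}^{-s}=0,\qquad
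\theta_g^s+\theta_{g'}^s=\sqrt2\,\psi_f^s,\qquad
\psi_f^{+1}+\psi_f^{-1}=\sqrt2\,(\chi_f,0),
\]
where $g=\chi_f\mathbf 1_{\{a=0\}}$ and $g'=\chi_f\mathbf 1_{\{a=1\}}$. The first gives $p_{f+1,a}\approx-p_{f,a}$, which with the unit diagonal proves Item~\ref{v:norm}. The other two give $x_f\approx p_{f,a}+p_{f,a+1}$. Applying this to $f+a$ gives $x_{f+a}\approx p_{f,a}+p_{f+1,a+1}$, and Item~\ref{v:split} follows.

If two functions $g,g'$ have complementary supports, then $\theta_g^s$ and $\theta_{g'}^{s'}$ are orthogonal at every label. So the inner product in Item~\ref{v:orth} is an average of four entries whose prescribed value is $0$. Finally, the two vectors joined by a link have squared distance at most $4\eps$.
\end{proof}

For a label $z\in\Omega_w$, put
\[
\hat x(z)=\E_{f\in\cF_w}[\chi_f(z)\,x_f]\qquad\text{and}\qquad\nu_w(z)=\|\hat x(z)\|^2 .
\]
We regard $\nu_w$ as a measure on $\Omega_w$.

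\begin{lemma}\label{lem:measures}
\begin{enumerate}
\item\label{m:linear} For every window, $\E_f\|x_f-\sum_z\chi_f(z)\hat x(z)\|^2=O(\eps)$, and $\nu_w(\Omega_w)=1+O(\eps)$.
\item\label{m:link} For every link $\pi$ from $w$ to $w'$ and every $a\in\cF_{w'}$,
\[\Big|\sqrt{\nu_w(a\circ\pi=1)}-\sqrt{\nu_{w'}(a=1)}\Big|=O(\sqrt\eps).\]
\end{enumerate}
\end{lemma}

\begin{proof}
For a linear functional $\xi:\cF_w\to\F_2$, let $m(\xi)=\|\E_f[(-1)^{\xi(f)}x_f]\|^2$. By Parseval's identity, the total mass of $m$ is within $\eps$ of $1$. Distinct labels give distinct evaluation functionals $f\mapsto f(z)$. So for Item~\ref{m:linear} it suffices to show that all other functionals have total mass $O(\eps)$.

First, $m(\xi(1)=0)=\frac14\E_f\|x_f+x_{f+1}\|^2=O(\eps)$. Next, suppose that $a,c\in\cF_w$ satisfy $c\leq a$ pointwise. Then $p_{f+c,a}=p_{f,a}$, so Lemma~\ref{lem:vectors} gives $x_f+x_{f+a}\approx x_{f+c}+x_{f+c+a}$ for all $f$. By Parseval's identity,
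\[m(\xi(a)=0,\ \xi(c)=1)=O(\eps).\]
If $a,a',aa'\in\cF_w$, apply this to the three relations $aa'\leq a$, $aa'\leq a'$, and $a\leq a+a'+aa'$. A functional that respects all three has $\xi(aa')=\xi(a)\xi(a')$. Hence
\begin{equation}\label{eq:mult}
m\big(\xi(aa')\neq\xi(a)\xi(a')\big)=O(\eps).
\end{equation}
Average \eqref{eq:mult} over pairs of affine functions, and separately over pairs of functions of the bucket. The expression $\xi(aa')+\xi(a)\xi(a')$ is bilinear in $(a,a')$, and a nonzero bilinear form is nonzero on at least a quarter of all pairs. Thus, outside a set of mass $O(\eps)$, we have $\xi(1)=1$ and $\xi$ is multiplicative on both kinds of pairs.

Take such a $\xi$, and let $z\in\F_2^r$ list its values on the coordinate functions. Then $\xi(q|_{\Omega_w})=q(z)$ for every quadratic $q$. Applying this to the quadratics that define $\Omega_w$ shows that $z\in\Omega_w$. The functions of the bucket form an algebra generated by the forms in $H_w$, so $\xi$ is evaluation at $z$ on these as well. This proves Item~\ref{m:linear}.

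For Item~\ref{m:link}, take $a,f$ in one window, and put $P=p_{0,f}-p_{a,f}$ and $P'=p_{0,f+1}-p_{a,f+1}$. By Lemma~\ref{lem:vectors},
\[x_0-x_a\approx P+P',\qquad x_f-x_{f+a}\approx P-P',\qquad|\ip{P}{P'}|\leq4\eps.\]
Therefore $\|x_f-x_{f+a}\|=\|x_0-x_a\|+O(\sqrt\eps)$ for every $f$. Since $4m(\xi(a)=1)=\E_f\|x_f-x_{f+a}\|^2$, we obtain
\[\sqrt{\nu_w(a=1)}=\tfrac12\|x_0-x_a\|+O(\sqrt\eps).\]
By Lemma~\ref{lem:vectors}, the right-hand side changes by $O(\sqrt\eps)$ across a link.
\end{proof}

\section{Coupled Correlation}\label{sec:coupled}

Throughout this section, we consider a window with labels $\Omega=\F_2^\ell\times\Sigma$, in which the bucket of $(y,z)$ is $y$. Let $K=2^\ell$. A uniform element of its function space $\cF$ can be sampled as $q+\sigma$, where $q$ is a uniform quadratic and $\sigma:\F_2^\ell\to\F_2$ is an independent uniform function.

\begin{definition}
For maps $F,F'$ from $\cF$ to a real Hilbert space, define
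\[
\Lambda(F,F')=\E_{q,q'}\ \max\ \E_{\sigma,\sigma'}\ip{F(q+\sigma)}{F'(q'+\sigma')}.
\]
Here $q,q'$ are independent uniform quadratics, and the maximum is over all joint distributions of $(\sigma,\sigma')$ with uniform marginals. The {\em coupled correlation} of $F$ is $\Lambda(F)=\Lambda(F,F)$.
\end{definition}
\noindent
Taking $\sigma,\sigma'$ independent shows that $\Lambda(F)\geq0$.

\subsection{Stability}

\begin{lemma}\label{lem:stable}
For all $F$ and $W$, we have $\sqrt{\Lambda(F+W)}\leq\sqrt{\Lambda(F)}+\|W\|_2$.
\end{lemma}

\begin{proof}
We have $\Lambda(F+W)\leq\Lambda(F)+2\Lambda(W,F)+\|W\|_2^2$, so it suffices to show that $\Lambda(W,F)\leq\|W\|_2\sqrt{\Lambda(F)}$. For every $(q,q')$, fix a coupling that attains the maximum in $\Lambda(W,F)$, and let $\overline F(q,\sigma)=\E[F(q'+\sigma')\mid q,\sigma]$. Then $\Lambda(W,F)\leq\|W\|_2\|\overline F\|_2$.

Given $(q,\sigma)$, draw two independent copies $(q',\sigma')$ and $(q'',\sigma'')$. Then
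\[\|\overline F\|_2^2=\E\ip{F(q'+\sigma')}{F(q''+\sigma'')}.\]
The quadratics $q,q',q''$ are independent, and conditioned on all three, each of $\sigma',\sigma''$ is uniform. So the conditional law of $(\sigma',\sigma'')$ given $(q',q'')$ has uniform marginals, and $\|\overline F\|_2^2\leq\Lambda(F)$.
\end{proof}

\subsection{A Lower Bound in Low Dimension}

\begin{theorem}\label{thm:lower}
Let $0<\gamma\leq1$, and let $w_i\in\R^k$, $i\in\Omega$, satisfy $\sum_i\|w_i\|^2\leq2$. Suppose that for every set $S$ of at most $\gamma K$ buckets, $\sum_{y\notin S}\sum_z\|w_{y,z}\|^2\geq\gamma$. Then the map $F(f)=\sum_i\chi_f(i)w_i$ satisfies
\[\Lambda(F)\geq\frac{\gamma^{5/2}}{56}\cdot\min\Big(1,\sqrt{K/k}\Big).\]
\end{theorem}

We first set up notation. For an $\Omega\times\Omega$ matrix $\beta$, let $\beta_{y*}$ be the submatrix of the rows in bucket $y$, let $\beta_{*y}$ be that of the columns in bucket $y$, and let $\beta_{yy'}$ be a single block. Define the norm
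\[\|\beta\|_\diamond=\max\Big(\|\beta\|_\op,\ \max_y\|\beta_{y*}\|_F,\ \max_y\|\beta_{*y}\|_F\Big).\]
Let $g=\chi_q\in\{\pm1\}^\Omega$, and let $g_y$ be its part in bucket $y$. Let $G$ be the $\Omega\times K$ matrix whose column $y$ equals $g_y$ in bucket $y$ and is zero elsewhere. Define $g'$ and $G'$ from $q'$ in the same way. Note that $\E[GG^T]=\mathrm{Id}$.

\begin{lemma}\label{lem:truncate}
Suppose that $\|\beta\|_\diamond\leq1$, and let $Q=G^T\beta G'$. Let $R$ consist of the terms in the singular value decomposition of $Q$ whose singular values exceed $7$. Then $\beta'=\E[GR(G')^T]$ satisfies $\|\beta'\|_\diamond\leq\frac12$.
\end{lemma}

\begin{proof}
For a fixed matrix $Z$ with columns $Z_i$, $i\in\Omega$, and a fixed vector $\xi\in\R^\Omega$,
\[ZGG^T\xi=Z\xi+\sum_{\{i,j\}}g_ig_j(\xi_jZ_i+\xi_iZ_j),\]
where the sum is over pairs of distinct labels in a common bucket. The products $g_ig_j$ are orthonormal and have mean zero. Hence, writing $Z_{*y}$ and $\xi_y$ for the parts in bucket $y$,
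\begin{equation}\label{eq:moment}
\E\|ZGG^T\xi\|^2\leq\|Z\xi\|^2+2\sum_y\|Z_{*y}\|_F^2\|\xi_y\|^2.
\end{equation}
The singular value decomposition also gives, for all vectors $a,a'$,
\begin{equation}\label{eq:svd}
|a^TRa'|\leq\tfrac17\|Q^Ta\|\,\|Qa'\|\qquad\text{and}\qquad\|Ra'\|\leq\tfrac17\|Q^TQa'\|.
\end{equation}

To bound the operator norm, take unit vectors $\xi,\xi'$. Averaging over $q$ and then applying \eqref{eq:moment} to $q'$ gives
\[\E\|Q(G')^T\xi'\|^2=\E\|\beta G'(G')^T\xi'\|^2\leq3.\]
Likewise, $\E\|Q^TG^T\xi\|^2\leq3$. By \eqref{eq:svd} and the Cauchy--Schwarz inequality, $|\xi^T\beta'\xi'|\leq\frac37$.

Now fix a bucket $y$. The entries of $\beta'_{y'y}$ are the inner products of the random variable $R_{y',y}$ with the orthonormal functions $g_ig'_j$, for $i$ in bucket $y'$ and $j$ in bucket $y$. Bessel's inequality and \eqref{eq:svd} give
\[\|\beta'_{*y}\|_F^2\leq\E\|Re_y\|^2\leq\tfrac1{49}\E\|Q^TQe_y\|^2.\]
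Apply \eqref{eq:moment} to $q$, with $Z=(G')^T\beta^T$ and $\xi=\beta G'e_y$. Putting $T=\beta^T\beta$, we get
\[
\E\|Q^TQe_y\|^2\leq\sum_{y'}\E\big((g'_{y'})^TT_{y'y}\,g'_y\big)^2
+2\sum_{y'}\E\Big[\|\beta_{y'*}G'\|_F^2\,\|\beta_{y'y}\,g'_y\|^2\Big].
\]
In the first sum, the terms with $y'\neq y$ equal $\|T_{y'y}\|_F^2$. They total at most $\|T_{*y}\|_F^2\leq\|\beta\|_\op^2\|\beta_{*y}\|_F^2\leq1$. The term with $y'=y$ is $\E\|\beta_{*y}g'_y\|^4\leq3$, by \eqref{eq:fourth}. By Cauchy--Schwarz and \eqref{eq:fourth}, the second sum is at most $3\sum_{y'}\|\beta_{y'*}\|_F^2\|\beta_{y'y}\|_F^2\leq3$. Altogether, $\|\beta'_{*y}\|_F^2\leq(1+3+6)/49<\frac14$. The bound on $\beta'_{y*}$ follows by transposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By adding zero coordinates, assume that $k\geq K$. Let $U$ be the $k\times\Omega$ matrix with columns $w_i$, and let $\Gamma=U^TU$. Viewing $\chi_\sigma$ as a vector in $\{\pm1\}^K$, we have $F(q+\sigma)=UG\chi_\sigma$, so
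\[\ip{F(q+\sigma)}{F(q'+\sigma')}=\chi_\sigma^T\,G^T\Gamma G'\,\chi_{\sigma'}.\]

Let $\Psi$ be the maximum of $\ip{\beta}{\Gamma}$ over $\|\beta\|_\diamond\leq1$. Take a maximizer $\beta$, and let $Q,R,\beta'$ be as in Lemma~\ref{lem:truncate}. Since $\|Q-R\|_\op\leq7$, we can couple $\sigma,\sigma'$ by applying Lemma~\ref{lem:krivine} to $(Q-R)/7$, for each $q,q'$. As $\E[GQ(G')^T]=\beta$, this gives
\[14\,\Lambda(F)\geq\E\ip{Q-R}{G^T\Gamma G'}=\ip{\beta}{\Gamma}-\ip{\beta'}{\Gamma}\geq\Psi/2.\]

It remains to bound $\Psi$ from below. Let $\Pi$ be the orthogonal projection of $\R^\Omega$ onto the row space of $U$. Then $\sum_y\|\Pi_{y*}\|_F^2=\tr\Pi\leq k$, so the set $S$ of buckets with $\|\Pi_{y*}\|_F^2>k/(\gamma K)$ has size at most $\gamma K$. Let $P$ be the coordinate projection onto the labels whose bucket is outside $S$. The symmetric matrix $\sqrt{\gamma K/k}\cdot P\Pi P$ has $\diamond$-norm at most $1$. Since $U\Pi=U$,
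\[
\ip{P\Pi P}{\Gamma}=\|UP\Pi\|_F^2\geq\frac{\ip{UP\Pi}{U}^2}{\|U\|_F^2}=\frac{\|UP\|_F^4}{\|U\|_F^2}\geq\frac{\gamma^2}2.
\]
Thus $\Psi\geq\frac12\gamma^{5/2}\sqrt{K/k}$, and the theorem follows.
\end{proof}

\section{Hardness Results}\label{sec:hard}

Both hardness theorems follow from one reduction.

\begin{theorem}\label{thm:reduction}
There are absolute constants $c,\eps_0>0$ for which the following holds. Given a $3$-CNF formula of sufficiently large length $N$ and an integer $t\geq1$, put $M=\lceil t\log N\rceil+t^2$. In deterministic time $2^{O(M)}$, one can construct a partial matrix $A$ with unit diagonal such that:
\begin{enumerate}
\item if the formula is satisfiable, then $A$ has a $0$-completion of rank $2$ and coherence $1$;
\item otherwise, for every $\eps\in[2^{-t},\eps_0]$, every $\eps$-completion of $A$ has rank at least $cM/\eps^2$.
\end{enumerate}
\end{theorem}

\subsection{The Reduction}

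Pad the formula to length $2^M$ and apply Theorem~\ref{thm:qs}. This gives $2^{O(M)}$ equations over $\F_{2^b}$, with $b=\lceil\sqrt M\rceil$. Let $K=2^\ell$ be the largest power of two that is at most $b^2/(8D^2)$, so that $K=\Theta(M)$, and put $\gamma=1/(64D)$. Identify $\F_{2^b}$ with $\F_2^b$. The solutions of an equation $e$ then form a common zero set $\Omega_e\subseteq\F_2^{Db}$ of quadratics. Also apply Theorem~\ref{thm:lc} to the unpadded formula, with parameter $t$.

The system $\cS$ has the following windows and links.
\begin{enumerate}
\item[(a)] For each variable, there is a window with labels $\F_2^b$ and the zero space of forms.
\item[(b)] For each equation $e$ and each space $H$ of linear forms on $\F_2^{Db}$ of dimension $\ell-1$ or $\ell$, there is a window $(e,H)$ with labels $\Omega_e$ and forms $H$. It is linked to the window of each variable of $e$ by the coordinate projection. If $H'$ is a hyperplane of $H$ and $\dim H=\ell$, then $(e,H)$ is linked to $(e,H')$ by the identity.
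\item[(c)] For each $(e,H)$ with $\dim H=\ell$, there is a window $Y=Y_{e,H}$ with labels $\F_2^\ell$ and all linear forms. The window $(e,H)$ is linked to $Y$ by its bucket map.
\item[(d)] For each such $Y$ and each Label Cover vertex $w$, there is a window $Y\times w$ with labels $\F_2^\ell\times\Sigma_w$, in which the bucket of $(y,z)$ is $y$. It is linked to $Y$ by $(y,z)\mapsto y$. For each edge from $u$ to $v$ with map $\pi$, the window $Y\times u$ is linked to $Y\times v$ by $(y,z)\mapsto(y,\pi(z))$.
\end{enumerate}
The reduction outputs $A=A(\cS)$.

There are $2^{O(M)}\cdot2^{O(b\ell)}\cdot N^{O(t)}=2^{O(M)}$ windows, and polynomially many links in this number. Each window lies in a space of dimension $r=O(b+t)$, and its function space has dimension at most $K+(r+1)^2=O(M)$. So $A$ can be written down in time $2^{O(M)}$.

If the formula is satisfiable, then a solution of the equations determines labels for the windows in (a)--(c). Together with a perfect labeling of the Label Cover instance, it determines labels for those in (d). These labels satisfy every link, so Lemma~\ref{lem:complete} proves the first item of Theorem~\ref{thm:reduction}. From now on, the formula is unsatisfiable.

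\subsection{Spreading over the Buckets}

\begin{lemma}\label{lem:spread}
Let $\nu_w$ be probability distributions on the labels of the windows in (a) and (b). Suppose that
\[|\nu_w(a\circ\pi=1)-\nu_{w'}(a=1)|\leq\gamma\]
for every link $\pi$ from $w$ to $w'$ among these windows and every $a\in\cF_{w'}$. Then there is a window $(e,H)$ with $\dim H=\ell$ in which every set of at most $\gamma K$ buckets has probability at most $1-2\gamma$.
\end{lemma}

\begin{proof}
We first claim that some equation $e$ has the following property:
\begin{equation}\label{eq:light}
\nu_{e,H}(J)\leq1-16\gamma\quad\text{for every $H$ and every $J\subseteq\Omega_e$ with $|J|\leq K$.}
\end{equation}
Suppose not, and choose violating $H_e$ and $J_e$ for every $e$. For each variable $v$, select one equation containing it, and let $J_v$ be the projection to $v$ of that equation's set.

Let $q$ be a quadratic that vanishes on $J_v$. In the selected equation, $q(z_v)=1$ has probability at most $16\gamma$. Passing through the window of $v$, we get $\nu_{e,H_e}(q(z_v)=1)\leq18\gamma$ for every $e$ containing $v$. A uniformly random such $q$ equals $1$ with probability $\frac12$ at each point outside $\overline{J_v}$. Hence
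\[\nu_{e,H_e}(z_v\notin\overline{J_v})\leq36\gamma<1/D.\]
By a union bound, every equation has a solution in which each of its variables $v$ lies in $\overline{J_v}$.

Assign to each variable an independent uniform element of $\overline{J_v}$. By Lemma~\ref{lem:closure}, each equation is satisfied with probability at least
\[\big(K2^{\sqrt{2K}}\big)^{-D}\geq K^{-D}2^{-b/2}>2\cdot2^{-b},\]
for large $b$. This contradicts Theorem~\ref{thm:qs} and proves the claim.

Fix $e$ satisfying \eqref{eq:light}. For a distribution $\nu$ on $\Omega_e$, a space $H'$ of dimension $\ell-1$, and a linear form $\lambda$, define
\[\err_\nu(H',\lambda)=\min_\sigma\nu(\lambda+\sigma=1),\]
where $\sigma$ ranges over the functions of the $H'$-bucket. Equivalently, this is the sum over buckets of the smaller of the two masses on which $\lambda=0$ and $\lambda=1$.

Take $\nu=\nu_{e,H'}$. Draw $z$ from $\nu$, and draw $z'$ from $\nu$ conditioned on the bucket of $z$. Then $\err_\nu(H',\lambda)\geq\frac12\Pr[\lambda(z)\neq\lambda(z')]$. Moreover, $\Pr[z=z']$ is at most the mass of a set containing the most likely label of each bucket, and this is at most $1-16\gamma$ by \eqref{eq:light}. So the average of $\err_\nu(H',\lambda)$ over a uniform $\lambda$ is at least $4\gamma$. The same holds for a uniform $\lambda\notin H'$, since the error vanishes on $H'$.

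Let $H$ be the span of $H'$ and $\lambda$. Every $\lambda+\sigma$ above lies in $\cF_{e,H'}$, so replacing $\nu_{e,H'}$ by $\nu_{e,H}$ decreases the error by at most $\gamma$. When $H'$ and $\lambda\notin H'$ are uniform, $H'$ is a uniform hyperplane of $H$ given $H$. Therefore, for some $H$, the error under $\nu_{e,H}$ is at least $3\gamma$ on average over the hyperplanes $H'$ of $H$.

Let $\rho$ be the distribution of the bucket under $\nu_{e,H}$. The hyperplanes of $H$ correspond to the nonzero vectors $\tau\in\F_2^\ell$. The $H'$-buckets are the pairs $\{y,y+\tau\}$, and $\lambda$ separates the two members of each pair. Thus
\[\E_{\tau\neq0}\sum_{\{y,y+\tau\}}\min\big(\rho(y),\rho(y+\tau)\big)\geq3\gamma.\]
Let $S$ be a nonempty set of at most $\gamma K$ buckets. Pairs not contained in $S$ contribute at most $1-\rho(S)$ to the sum. Pairs contained in $S$ contribute at most $\frac12\rho(\{y\in S:y+\tau\in S\})$, whose expectation is at most $\frac12\cdot\frac{|S|-1}{K-1}\leq\frac\gamma2$. Hence $1-\rho(S)\geq2\gamma$.
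\end{proof}

\subsection{Small Coupled Correlation}

Fix $\eps\in[2^{-t},\eps_0]$ and an $\eps$-completion of $A$ of rank $k$. We use the vectors and measures of Section~\ref{sec:windows}. For small enough $\eps_0$, all these measures have total mass between $\frac12$ and $2$.

\begin{lemma}\label{lem:upper}
For every window $Y$ in (c), there is a right vertex $v$ such that, on the window $Y\times v$, the map $F_0(f)=\sum_i\chi_f(i)\,\hat x^{Y\times v}(i)$ satisfies $\Lambda(F_0)=O(\eps)$.
\end{lemma}

\begin{proof}
Write $\rho=\nu_Y$. For a left vertex $u$, write $\nu_u=\nu_{Y\times u}$, and let $S_u$ be the set of buckets $y$ whose $\nu_u$-mass exceeds $4\rho(y)$. Apply Item~\ref{m:link} of Lemma~\ref{lem:measures} to the indicator of $S_u$:
\[\sqrt{\nu_u(y\in S_u)}\leq\sqrt{\rho(S_u)}+O(\sqrt\eps)\leq\tfrac12\sqrt{\nu_u(y\in S_u)}+O(\sqrt\eps).\]
So $\nu_u(y\in S_u)=O(\eps)$. Let $\nu'_u$ be the restriction of $\nu_u$ to the buckets outside $S_u$. For a right vertex $v$, average over a uniform edge $(u,\pi)$ at $v$ to define
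\[\overline\nu_v(y,z')=\E_{(u,\pi)}\sum_{z:\,\pi(z)=z'}\nu'_u(y,z).\]
Then $\sum_{z'}\overline\nu_v(y,z')\leq4\rho(y)$.

Fix $y$ with $\rho(y)>0$. Label each left vertex $u$ at random, choosing $z$ with probability at least $\nu'_u(y,z)/(4\rho(y))$. Label each right vertex $v$ by a maximizer of $\overline\nu_v(y,\cdot)$. The Label Cover value is at most $4^{-t}\leq\eps^2$. So, with $v$ distributed as the endpoint of a uniform edge,
\[\E_v\max_{z'}\overline\nu_v(y,z')\leq4\eps^2\rho(y).\]
It follows that $\E_v\|\overline\nu_v(y,\cdot)\|\leq4\eps\rho(y)$, in the Euclidean norm. This is also true if $\rho(y)=0$. Summing over $y$, we can fix $v$ with
\begin{equation}\label{eq:flat}
\sum_y\|\overline\nu_v(y,\cdot)\|\leq8\eps.
\end{equation}

Let $\omega=(u,\pi,a)$ consist of a uniform edge at $v$ and a uniform $a\in\cF_{Y\times u}$. We work in the Hilbert space of $\R^k$-valued functions of $\omega$, and regard $F_0(f)$ as a constant function. For $f\in\cF_{Y\times v}$, let $\tilde f(y,z)=f(y,\pi(z))$. Using the vectors of the window $Y\times u$, define
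\begin{align*}
F_1(f)(\omega)&=p_{\tilde f,a}+p_{\tilde f,a+1},\\
F_2(f)(\omega)&=p_{\tilde f,a}-p_{\tilde f,a+1},\\
F_3(f)(\omega)&=\sum_{y\notin S_u}\sum_z\chi_{\tilde f+a}(y,z)\,\hat x(y,z).
\end{align*}
We compare these maps in turn.

By Lemmas~\ref{lem:vectors} and~\ref{lem:measures}, both $F_0(f)$ and $F_1(f)$ are within $O(\sqrt\eps)$ of $x_f^{Y\times v}$ in root mean square. So $\|F_0-F_1\|_2=O(\sqrt\eps)$.

By Item~\ref{v:orth} of Lemma~\ref{lem:vectors}, $\ip{F_1(f)}{F_1(f')}\leq\ip{F_2(f)}{F_2(f')}+4\eps$ for all $f,f'$. So $\Lambda(F_1)\leq\Lambda(F_2)+4\eps$.

The vector $F_2(f)(\omega)$ is within $O(\sqrt\eps)$ of $x_{\tilde f+a}$, and $\tilde f+a$ is uniform in $\cF_{Y\times u}$. Item~\ref{m:linear} of Lemma~\ref{lem:measures} and the bound on $\nu_u(y\in S_u)$ therefore give $\|F_2-F_3\|_2=O(\sqrt\eps)$.

Finally, averaging over $a$ cancels the products of distinct labels, so
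\[\ip{F_3(f)}{F_3(f')}=\sum_{y,z'}\overline\nu_v(y,z')\,\chi_{f+f'}(y,z').\]
For $f=q+\sigma$ and $f'=q'+\sigma'$, this is at most $\sum_y|\sum_{z'}\overline\nu_v(y,z')\chi_{q+q'}(y,z')|$, whatever $\sigma$ and $\sigma'$ are. The signs $\chi_{q+q'}(y,z')$ are uniform and pairwise independent, so \eqref{eq:flat} gives $\Lambda(F_3)\leq8\eps$.

Two applications of Lemma~\ref{lem:stable} now yield $\Lambda(F_0)=O(\eps)$.
\end{proof}

\subsection{Low-Rank Matrix Completion}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Only the second item remains. For small enough $\eps_0$, Lemma~\ref{lem:measures} shows that the measures $\nu_w$, normalized to have mass $1$, satisfy the hypothesis of Lemma~\ref{lem:spread}. Let $(e,H)$ be the resulting window, let $Y=Y_{e,H}$, and let $v$ be the vertex given by Lemma~\ref{lem:upper}.

Both $(e,H)$ and $Y\times v$ are linked to $Y$, and $\cF_Y$ contains all functions on $\F_2^\ell$. Hence, for every set $S$ of at most $\gamma K$ buckets,
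\[\nu_{Y\times v}(y\notin S)\geq2\gamma-O(\sqrt\eps)\geq\gamma.\]
So Theorem~\ref{thm:lower} applies to the vectors $\hat x^{Y\times v}(i)\in\R^k$. Together with Lemma~\ref{lem:upper}, and since $\gamma$ is an absolute constant, it gives
\[\min\Big(1,\sqrt{K/k}\Big)=O(\eps).\]
For small enough $\eps_0$, the minimum cannot be $1$. Thus $k=\Omega(K/\eps^2)=\Omega(M/\eps^2)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:small}]
The order $n$ of the matrix in Theorem~\ref{thm:reduction} satisfies $\log n=O(M)$, with an absolute constant. So its rank bound is $\Omega(\log n/\eps^2)$.

For fixed $\eps$, take $t=\lceil\log(1/\eps)\rceil$. The reduction runs in time polynomial in $N$, which proves Theorem~\ref{thm:main}.

For Theorem~\ref{thm:small}, take $t=\lceil\log N\rceil$. The reduction runs in time $N^{O(\log N)}$, and $\log n=O(t^2)$. Hence $2^{-c\sqrt{\log n}}\geq2^{-t}$ for a small enough absolute constant $c$.
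\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
The revealed diagonal bounds the set of $\frac\eps2$-completions. If a $0$-completion $B$ exists, this set contains a ball of radius $\Omega(\eps/n)$ around $B+\frac\eps4\mathrm{Id}$. So the ellipsoid method either finds an $\frac\eps2$-completion in polynomial time or correctly reports that there is no $0$-completion.

An $\frac\eps2$-completion is the Gram matrix of $n$ vectors of squared norm at most $2$. By the Johnson--Lindenstrauss lemma, a random linear map into $O(\log n/\eps^2)$ dimensions preserves all their inner products up to $\frac\eps2$, with probability at least $\frac12$. This proves the first claim. It also shows that the input is not a $\NO$ instance whenever the ellipsoid method succeeds, which proves the second.
\end{proof}

The entries $\pm1/\sqrt2$ in our instances serve only to keep the diagonal constant. Scaling every row and column of the form $\theta_g^s$ by $1/\sqrt2$ puts all revealed entries in $\{0,\pm\frac12,\pm1\}$. Undoing the scaling at most doubles the error. So the hardness results also hold with these rational entries, if the completion in the $\YES$ case is allowed coherence $2$.

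Two ranges of the error remain open. We do not know whether rank $\Omega(\log n)$ is hard for every fixed $\eps<1$, since Lemma~\ref{lem:measures} is useful only when $\eps$ is small. We also do not prove $\NP$-hardness of rank $\Omega(\log n/\eps^2)$ when $\eps$ tends to zero, since the instance of Theorem~\ref{thm:lc} then has super-polynomial size.

\begin{thebibliography}{99}\small

\bibitem{Alon03} N.~Alon. Problems and results in extremal combinatorics I. {\em Discrete Math.}, 273, 2003.

\bibitem{AK17} N.~Alon and B.~Klartag. Optimal compression of approximate inner products and dimension reduction. In {\em FOCS}, 2017.

\bibitem{ALMSS98} S.~Arora, C.~Lund, R.~Motwani, M.~Sudan, and M.~Szegedy. Proof verification and the hardness of approximation problems. {\em J. ACM}, 45, 1998.

\bibitem{AS98} S.~Arora and S.~Safra. Probabilistic checking of proofs: A new characterization of NP. {\em J. ACM}, 45, 1998.

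\bibitem{CR09} E.~J. Cand\`es and B.~Recht. Exact matrix completion via convex optimization. {\em Found. Comput. Math.}, 9, 2009.

\bibitem{CH23} D.~Chawin and I.~Haviv. Improved NP-hardness of approximation for orthogonality dimension and minrank. {\em SIAM J. Discrete Math.}, 37, 2023.

\bibitem{CH25} D.~Chawin and I.~Haviv. New hardness results for low-rank matrix completion. arXiv:2506.18440, 2025.

\bibitem{DFKRS11} I.~Dinur, E.~Fischer, G.~Kindler, R.~Raz, and S.~Safra. PCP characterizations of NP: Toward a polynomially-small error-probability. {\em Comput. Complexity}, 20, 2011.

\bibitem{ELV13} M.~E.-Nagy, M.~Laurent, and A.~Varvitsiotis. Complexity of the positive semidefinite matrix completion problem with a rank constraint. In {\em Discrete Geometry and Optimization}, Springer, 2013.

\bibitem{FMW26} Y.~Fei, D.~Minzer, and S.~Wang. On the hardness of $4$-to-$1$ games with perfect completeness. arXiv:2610.12378, 2026.

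\bibitem{HM07} U.~Haagerup and M.~Musat. On the best constants in noncommutative Khintchine-type inequalities. {\em J. Funct. Anal.}, 250, 2007.

\bibitem{HP93} U.~Haagerup and G.~Pisier. Bounded linear operators between $C^*$-algebras. {\em Duke Math. J.}, 71, 1993.

\bibitem{HMRW14} M.~Hardt, R.~Meka, P.~Raghavendra, and B.~Weitz. Computational limits for matrix completion. In {\em COLT}, 2014.

\bibitem{JL84} W.~B. Johnson and J.~Lindenstrauss. Extensions of Lipschitz mappings into a Hilbert space. {\em Contemp. Math.}, 26, 1984.

\bibitem{KS05} P.~Keevash and B.~Sudakov. Set systems with restricted cross-intersections and the minimum rank of inclusion matrices. {\em SIAM J. Discrete Math.}, 18, 2005.

\bibitem{KMS17} S.~Khot, D.~Minzer, and M.~Safra. On independent sets, 2-to-2 games, and Grassmann graphs. In {\em STOC}, 2017.

\bibitem{Krivine77} J.-L. Krivine. Sur la constante de Grothendieck. {\em C. R. Acad. Sci. Paris}, 284, 1977.

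\bibitem{LN17} K.~G. Larsen and J.~Nelson. Optimality of the Johnson--Lindenstrauss lemma. In {\em FOCS}, 2017.

\bibitem{LPP91} F.~Lust-Piquard and G.~Pisier. Non commutative Khintchine and Paley inequalities. {\em Ark. Mat.}, 29, 1991.

\bibitem{NW15} Z.~Nie and A.~Y. Wang. Hilbert functions and the finite degree Zariski closure in finite field combinatorial geometry. {\em J. Combin. Theory Ser. A}, 134, 2015.

\bibitem{OpenAI26} OpenAI. Hardness of finding large independent sets in three-colorable graphs. Preprint, \url{github.com/openai/math}, 2026.

\bibitem{Peeters96} R.~Peeters. Orthogonal representations over finite fields and the chromatic number of graphs. {\em Combinatorica}, 16, 1996.

\bibitem{Raz98} R.~Raz. A parallel repetition theorem. {\em SIAM J. Comput.}, 27, 1998.

\bibitem{SYZ08} A.~M.-C. So, Y.~Ye, and J.~Zhang. A unified theorem on SDP rank reduction. {\em Math. Oper. Res.}, 33, 2008.

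\bibitem{Wei91} V.~K. Wei. Generalized Hamming weights for linear codes. {\em IEEE Trans. Inform. Theory}, 37, 1991.

\end{thebibliography}

\end{document}
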